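\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\casc}{casc}
\newcommand{\A}{\mathscr A}
\newcommand{\W}{\mathscr W}
\newcommand{\R}{\mathscr R}
\newcommand{\TT}{\mathscr T}
\newcommand{\II}{\mathscr I}
\newcommand{\Lis}{\mathscr S}
\newcommand{\Cf}{\mathscr C^f}
\newcommand{\Ci}{\mathscr C^i}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\begin{document}

\title{A short proof of the characterization of stationary\\
probability measures for Variable Length Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

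\begin{abstract}
C\'enac, Chauvin, Paccaut and Pouyanne showed that the stationary probability
measures of a non-null Variable Length Markov Chain (VLMC) correspond
bijectively to the normalised nonnegative left-fixed vectors of a countable
matrix. We give a self-contained proof of about one page. It rests on the
observation that the stationarity equations, read as equations for an arbitrary
nonnegative function on words, force this function to come from a measure.
The theorem then follows by substitution in a linear system. A separate example
shows that the vectors must indeed be required to be nonnegative.
\end{abstract}

\tableofcontents

\section{Introduction}

A Variable Length Markov Chain writes letters one at a time. The law of each new
letter is dictated by a portion of the past, the \emph{context}, whose length
depends on that past. The model goes back to the work of \citet{Ris} on data
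compression. When contexts have unbounded length, the transition probabilities
may be discontinuous functions of the past, and a stationary probability measure
need not exist. \citet{CCPP12} settled existence and uniqueness for two
particular infinite trees of contexts. Sufficient conditions in the wider
setting of $g$-measures were found by \citet{GP} and \citet{FGP}.

\medskip
A description valid for every context tree was obtained by
\citet[Theorem~1]{CCPP18}. They attach to the chain a countable set $\Lis$ of
finite words, a matrix $Q$ indexed by $\Lis$, and a vector $\kappa$ whose entries
are the sums of the so-called cascade series. Their main theorem can be
summarised as follows.

\begin{theo*}
Consider a VLMC in which every letter has positive probability in every context.
If it has a stationary probability measure, then the entries of $\kappa$ are
finite. If these entries are finite, then evaluation on the cylinders indexed by
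$\Lis$ maps the stationary probability measures bijectively onto the nonnegative
vectors $v$ such that $vQ=v$ and $v\cdot\kappa=1$.
\end{theo*}

The only proof known to us is the original one, whose plan is kept in the
journal version \citep{CCNPP}. It first excludes atoms, treating ultimately
periodic and aperiodic words separately. It then deals in turn with injectivity,
with the image and with surjectivity. The last step is the longest. A closed
formula extends $v$ to all words, and four properties of the extension are
verified: total mass, consistency, absence of mass on infinite contexts, and
stationarity. This requires following how the longest internal suffix and the
cascade of a word change when a letter is added on its right, and again when a
letter is added on its left.

\medskip
We argue in the opposite order. The stationarity equations express the mass of a
word through the mass of a shorter word or through the masses of the contexts.
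Once the latter are prescribed, the equations can therefore serve as a recursive
\emph{definition}. Stationarity and uniqueness then hold by construction.
Moreover, a short induction shows that every solution is a measure
(Lemma~\ref{lem:system}). The closed formula and both case studies of suffixes
and cascades disappear. So does the discussion of periodicity, because it is
enough to look at a heaviest atom (Lemma~\ref{lem:atoms}).

The objects $\Lis$, $Q$, $\kappa$, the necessity of the equations and the appeal
to Kolmogorov's theorem all come from \citet{CCPP18}. Looking at a heaviest atom
is a classical device for stationary measures of random matrix products, see
\citet{BL}. Our contribution is the sufficiency of the equations and the way
the theorem is deduced from it.

\medskip
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:general} contains the
precise statement and the whole proof. Section~\ref{sec:example}, which the proof
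does not use, shows that the statement would be false for vectors with entries
of arbitrary sign.

\section{Definitions}
\label{sec:def}

\subsection{VLMC}

Let $\A$ be a finite alphabet with at least two letters, $\W$ the set of finite
words (including the empty word $\emptyset$) and $\R=\A^{\mathbb N}$ the set of
right-infinite words. The $\sigma$-algebra on $\R$ is generated by the cylinders
$w\R$, $w\in\W$. We write $u=w\cdots$ when $w$ is a prefix of $u$, equality being
allowed.

\begin{defi}[context tree]
A \emph{context tree} is a prefix-closed set $\TT\subset\W$ such that
\begin{itemize}
\item for each $w\in\TT$, either all the words $w\beta$, $\beta\in\A$, are in
$\TT$ (then $w$ is \emph{internal}) or none is (then $w$ is a \emph{finite
context}), and $\emptyset$ is internal;
\item at most countably many $r\in\R$ have all their finite prefixes in $\TT$
(these are the \emph{infinite contexts}).
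\end{itemize}
The sets of internal words, finite contexts and infinite contexts are denoted by
$\II$, $\Cf$ and $\Ci$.
\end{defi}

Thus $\R$ is the disjoint union of $\Ci$ and of the cylinders $c\R$, $c\in\Cf$.
The tree is \emph{probabilised} by choosing a probability measure $q_c$ on $\A$
for each context $c$, finite or not. It is \emph{non-null} if all the
$q_c(\alpha)$ are positive, in which case they are also less than $1$. A word $u$
which is infinite, or finite and not in $\II$, has exactly one context $c$ as a
prefix, and we set $q_u=q_c$.

The associated VLMC is the Markov chain $(U_n)$ on $\R$ that moves from $r$ to
$\alpha r$ with probability $q_r(\alpha)$. Hence a probability measure $\pi$ on
$\R$ is \emph{stationary} if and only if
\begin{equation}
\label{eq:stat}
\pi(\alpha B)=\int_B q_r(\alpha)\,d\pi(r)
\end{equation}
for every letter $\alpha$ and every measurable set $B$, or equivalently every
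cylinder $B$.

\begin{rem}
Words grow to the left here, as in \citet{CCNPP}. The convention of
\citet{CCPP18}, where $\A=\{0,1\}$, is the mirror image of this one: our
$\pi(w\R)$ is written $\pi(\mathscr L\overline w)$ there.
\end{rem}

\subsection{Cascades and $\alpha$-lis}

\begin{defi}[$\alpha$-lis and cascade]
Let $w$ be a nonempty finite word and $s_w$ its longest internal strict suffix.
Write $w=\beta_1\cdots\beta_p\,\alpha_ws_w$, where $p\geq0$ and
$\beta_1,\dots,\beta_p,\alpha_w$ are letters. The word $\alpha_ws_w$ is the
\emph{$\alpha$-lis} of $w$, and the \emph{cascade} of $w$ is
\[
\casc(w)=\prod_{k=1}^{p}q_{\beta_{k+1}\cdots\beta_p\alpha_ws_w}(\beta_k).
\]
\end{defi}

The subscripts in this product are not internal, by maximality of $s_w$. Note
that $\casc(\beta c)=q_c(\beta)\casc(c)$ for $c\in\Cf$ and $\beta\in\A$.

\subsection{Matrix $Q$ and vector $\kappa$}

Let $\Lis=\{\alpha_cs_c:c\in\Cf\}$. \emph{From now on, every sum over $c$ runs
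over finite contexts.} For $\alpha s,\beta t\in\Lis$, put
\[
\kappa_{\alpha s}=\sum_{c:\ \alpha_cs_c=\alpha s}\casc(c),
\qquad
Q_{\alpha s,\beta t}=\sum_{\substack{c:\ \alpha_cs_c=\alpha s\\ c=t\cdots}}
\casc(\beta c).
\]
One says that \emph{the cascade series converge} if every $\kappa_{\alpha s}$ is
finite. We write $v\cdot\kappa=\sum_{\alpha s\in\Lis}v_{\alpha s}\kappa_{\alpha s}$.
Sums of nonnegative terms are taken in $[0,\infty]$, with $0\cdot\infty=0$, so
they can be rearranged freely.

\section{Proof for a general context tree}
\label{sec:general}

The one outside result we need is Kolmogorov's extension theorem, in this form.
If $\mu:\W\to[0,\infty]$ satisfies $\mu(\emptyset)=1$ and
\begin{equation}
\label{eq:add}
\sum_{\beta\in\A}\mu(w\beta)=\mu(w)
\end{equation}
for all $w\in\W$, then there is a unique probability measure $\pi$ on $\R$ such
that $\pi(w\R)=\mu(w)$ for all $w$.

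\subsection{Two lemmas}

\begin{lem}
\label{lem:atoms}
A stationary probability measure $\pi$ of a non-null VLMC gives positive mass to
every cylinder and has no atom. In particular, $\pi(\Ci)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:stat}, $\pi(w\R)>0$ implies $\pi(\alpha w\R)>0$, whence the first
claim. If $\pi$ had atoms then, being finite, it would have a heaviest one, say
$\alpha r$. But $\pi(\{\alpha r\})=q_r(\alpha)\pi(\{r\})$ and $q_r(\alpha)<1$, so
$r$ would be heavier. Finally, $\Ci$ is at most countable.
\end{proof}

\begin{lem}[stationarity forces additivity]
\label{lem:system}
The functions $w\mapsto\pi(w\R)$, where $\pi$ is a stationary probability measure
with $\pi(\Ci)=0$, are exactly the solutions $\mu:\W\to[0,\infty]$ of the system
\begin{align}
\mu(\emptyset)&=\sum_c\mu(c)=1,\label{S0}\\
\mu(\alpha w)&=q_w(\alpha)\,\mu(w)&&(\alpha\in\A,\ w\notin\II),\label{S1}\\
\mu(\alpha w)&=\sum_{c=w\cdots}q_c(\alpha)\,\mu(c)&&(\alpha\in\A,\ w\in\II).
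\label{S2}
\end{align}
\end{lem}

\begin{proof}
Suppose that $\mu(w)=\pi(w\R)$ for some measure $\pi$. Then \eqref{S0} says that
$\pi$ is a probability measure with $\pi(\Ci)=0$. Given this, the right-hand sides
of \eqref{S1} and \eqref{S2} equal $\int_{w\R}q_r(\alpha)\,d\pi(r)$, so these
equations say that $\pi$ is stationary.

It is thus enough to show that every solution satisfies \eqref{eq:add}. We use
induction on the length of the word. For the empty word, sum \eqref{S2} over
$\alpha$ and use \eqref{S0}. Now pass from $w$ to $\alpha w$. If $w\notin\II$, then
$w\beta\notin\II$ and $q_{w\beta}=q_w$ for every letter $\beta$, so
\[
\sum_\beta\mu(\alpha w\beta)=q_w(\alpha)\sum_\beta\mu(w\beta)
=q_w(\alpha)\mu(w)=\mu(\alpha w).
\]
If $w\in\II$, each $w\beta$ is internal or a context. Formula \eqref{S2} also
holds at a context, where it reduces to \eqref{S1}. Therefore
\[
\sum_\beta\mu(\alpha w\beta)=\sum_\beta\sum_{c=w\beta\cdots}q_c(\alpha)\mu(c)
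=\sum_{c=w\cdots}q_c(\alpha)\mu(c)=\mu(\alpha w).\qedhere
\]
\end{proof}

\subsection{Main theorem}

For a probability measure $\pi$ on $\R$, let
$f(\pi)=\big(\pi(\alpha s\R)\big)_{\alpha s\in\Lis}$.

\begin{theo}[\citealp{CCPP18}]
\label{th:main}
Consider the VLMC of a non-null probabilised context tree.

(i) If it has a stationary probability measure $\pi$, then the cascade series
converge and $f(\pi)\cdot\kappa=1$.

(ii) If the cascade series converge, then $f$ is a bijection from the set of
stationary probability measures onto the set of $v\in[0,\infty)^{\Lis}$ such that
$vQ=v$ and $v\cdot\kappa=1$.
\end{theo}

\begin{proof}
By the two lemmas, the stationary probability measures are identified with the
solutions $\mu$ of \eqref{S0}--\eqref{S2}, and $f$ becomes the restriction
$\mu\mapsto\mu|_{\Lis}$.

For $v\in[0,\infty)^{\Lis}$ and $c\in\Cf$, put $m_v(c)=\casc(c)\,v_{\alpha_cs_c}$.
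Removing one at a time the letters of $c$ that precede its $\alpha$-lis shows that
\begin{equation}
\label{eq:peel}
\text{if $\mu$ satisfies \eqref{S1} and $\mu|_{\Lis}=v$, then $\mu=m_v$ on $\Cf$.}
\end{equation}
Define $\mu_v$ by induction on the length of words:
\[
\mu_v(\emptyset)=1,\qquad
\mu_v(\alpha w)=
\begin{cases}
q_w(\alpha)\,\mu_v(w)&\text{if }w\notin\II,\\[3pt]
\sum_{c=w\cdots}q_c(\alpha)\,m_v(c)&\text{if }w\in\II.
\end{cases}
\]
For $\beta t\in\Lis$, the word $t$ is internal, so
$\mu_v(\beta t)=\sum_{c=t\cdots}\casc(\beta c)\,v_{\alpha_cs_c}$. The definitions
of $Q$ and $\kappa$ therefore read
\begin{equation}
\label{eq:Qkappa}
vQ=\mu_v|_{\Lis},\qquad v\cdot\kappa=\sum_c m_v(c).
\end{equation}

Let $\mu$ be a solution and $v=\mu|_{\Lis}$. By \eqref{eq:peel}, $\mu$ obeys the
recursion that defines $\mu_v$. Hence $\mu=\mu_v$, so $f$ is injective, and
\eqref{eq:Qkappa} gives $vQ=v$ and $v\cdot\kappa=1$. The entries of $v$ are
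positive by Lemma~\ref{lem:atoms}, so those of $\kappa$ are finite. In particular,
(i) holds.

Conversely, let $v\geq0$ satisfy $vQ=v$ and $v\cdot\kappa=1$. Then
$\mu_v|_{\Lis}=v$ and $\sum_cm_v(c)=1$ by \eqref{eq:Qkappa}, and $\mu_v=m_v$ on
$\Cf$ by \eqref{eq:peel}. So $\mu_v$ is a solution of \eqref{S0}--\eqref{S2} whose
restriction to $\Lis$ is $v$. This proves~(ii).
\end{proof}

\begin{rem}
Non-nullness was used only through Lemma~\ref{lem:atoms}. For an arbitrary
probabilised context tree, the same proof shows that $f$ maps the stationary
probability measures with $\pi(\Ci)=0$ bijectively onto the set of vectors
in~(ii).
\end{rem}

\section{An example: the sign of left-fixed vectors}
\label{sec:example}

Nonnegativity of $v$ is implicit in \citet{CCPP18}: there $f$ takes its values in
$[0,1]^{\Lis}$, and surjectivity is proved for vectors in that set. The condition
cannot be dropped. Indeed, if $\pi_0\neq\pi_1$ are stationary, then
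$f(\pi_0)\neq f(\pi_1)$, and every vector on the line through these two points
satisfies $vQ=v$ and $v\cdot\kappa=1$, with absolutely convergent sums. Some of
these vectors have a negative entry. So it suffices to prove the following.

\begin{pro}
\label{pro:two}
There is a non-null VLMC on $\{0,1\}$ with two distinct stationary probability
measures.
\end{pro}

The construction passes one bit down an infinite hierarchy of scales, an idea
used for $g$-measures by \citet{BK} and \citet{BHS}.

\begin{proof}
1) \emph{The tree.}
Call \emph{block} a word $1^e0^j$ with $e,j\geq1$. Its \emph{level} is $j$. Its
\emph{colour} is $0$ if $e=1$, and $1$ otherwise. Take as finite contexts $0$, $11$
and the words
\[
c=10^j\,b_1\cdots b_{4^j}\,1\qquad(j\geq1,\ b_1,\dots,b_{4^j}\text{ blocks}).
\]
None is a prefix of another, and every infinite word that is not eventually
constant begins with one of them. So they define a context tree. For $c$ as
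displayed, let $x$ be the colour of the first block of level $j+1$ among
$b_1,\dots,b_{4^j}$, with $x=0$ if there is none, and set $q_c(x)=1-2^{-j-2}$. All
other contexts carry the uniform law.

Start the chain at a word $0b_1b_2\cdots$, where the $b_i$ are blocks, and let
$\tau$ be its first return time to $01\R$. Then $U_\tau=0b_0b_1b_2\cdots$ for a new
block $b_0$. This block has level $j$ with probability $2^{-j}$. Given $j$, its
colour is the above $x$, flipped with probability $2^{-j-2}$. If the colour is
$1$, the block contains $1+h$ ones with probability $2^{-h}$, $h\geq1$. Since
$\tau$ is the length of $b_0$, we have $\EE\tau\leq5$.

2) \emph{Two stationary measures.}
Take i.i.d.\ triples $(j_i,h_i,\xi_i)_{i\geq0}$, where $j_i$ and $h_i$ are
independent with law $(2^{-n})_{n\geq1}$ and, given these, $\xi_i$ is Bernoulli with
parameter $2^{-j_i-2}$. The \emph{parent} of $i$ is the least $k$ such that
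$i<k\leq i+4^{j_i}$ and $j_k=j_i+1$, if there is one. Let $\Lambda_i$ consist of $i$
and all its ancestors. The levels along $\Lambda_i$ are distinct. Hence, given all
the levels, $N_i=\sum_{k\in\Lambda_i}\xi_k$ has mean at most
$\sum_{j\geq1}2^{-j-2}=1/4$, and in particular it is almost surely finite. Fix
$\theta\in\{0,1\}$ and put
\[
x_i=\big(N_i+\theta\,\mathbf 1_{\{\Lambda_i\text{ infinite}\}}\big)\bmod 2,
\qquad b_i=1^{1+x_ih_i}\,0^{j_i}.
\]
The sequence $(b_i)_{i\geq0}$ is stationary, and $(b_i)_{i\geq1}$ is independent of
$(j_0,h_0,\xi_0)$. Moreover, $x_0\equiv x_k+\xi_0\pmod2$ if $0$ has a parent $k$, and
$x_0=\xi_0$ otherwise. So $b_0$ follows the rule of step~1. Consequently, for the
chain started at $U_0=0b_1b_2\cdots$, the words $U_\tau$ and $U_0$ have the same law.

One step of the chain sends the finite measure
$\sum_{n\geq0}\PP(U_n\in\cdot\,,\,n<\tau)$ to
$\sum_{n\geq1}\PP(U_n\in\cdot\,,\,n\leq\tau)$, which is therefore the same measure.
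Dividing it by $\EE\tau$ gives a stationary probability measure $\pi_\theta$, and
$\pi_\theta(011\R\mid01\R)=\PP(x_1=1)$.

3) \emph{They are distinct.}
The successive searches for a parent read disjoint stretches of the i.i.d.\
levels, so
\[
\PP(\Lambda_1\text{ infinite}\mid j_1=j)
=\prod_{l\geq j}\Big(1-\big(1-2^{-l-1}\big)^{4^l}\Big)
\geq\prod_{l\geq1}\big(1-\exp(-2^{l-1})\big)>0.
\]
When $\Lambda_1$ is finite, $x_1$ does not depend on $\theta$. Given that
$\Lambda_1$ is infinite, $N_1=0$, and hence $x_1=\theta$, with probability at least
$3/4$. Thus $\PP(x_1=1)$ is strictly larger for $\theta=1$ than for $\theta=0$, and
$\pi_0\neq\pi_1$.
\end{proof}

\begin{rem}
In this tree, $0$ and $11$ are contexts. The infinite contexts begin with $10$ and
are eventually constant, so no nonempty set of them is shift-invariant. The
example therefore contradicts the uniqueness assertions in Proposition~1 and
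Conjecture~1 of the preprint of \citet{CCPP18}. Theorem~\ref{th:main} depends on
neither.
\end{rem}

\end{document}
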